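\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\nu}}

\title{A Short Proof of the Gradient Estimates\\ for Two Perfect Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider two strictly convex open sets $D_1$, $D_2$ whose closures lie in a bounded open set $\Omega\subset\mathbb R^n$, $n\ge2$. All three boundaries are of class $C^{2,\alpha}$, $0<\alpha<1$, and for fixed $\kappa_0,r_0>0$,
\begin{equation}\label{domain}
\begin{gathered}
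\text{all principal curvatures of $\partial D_1$ and $\partial D_2$ are at least }\kappa_0,\\
\eps:=\dist(D_1,D_2)>0,\quad \dist(D_1\cup D_2,\partial\Omega)>r_0,\quad
\operatorname{diam}\Omega<1/r_0 .
\end{gathered}
\end{equation}
Put $\Om:=\Omega\setminus\overline{D_1\cup D_2}$. If $D_1$ and $D_2$ are perfect conductors and a voltage $\varphi\in C^2(\partial\Omega)$ is applied, the potential $u\in H^1(\Omega)\cap C^1(\overline{\Om})$ solves
\begin{equation}\label{problem}
\left\{\begin{aligned}
&\Delta u=0&&\text{in }\Om,\\
&u=C_i&&\text{on }\overline D_i,\quad i=1,2,\\
&\int_{\partial D_i}\dn u=0,&&i=1,2,\\
&u=\varphi&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
The constants $C_1$, $C_2$ are among the unknowns. The unit normal $\nu$ points out of $D_i$ on $\partial D_i$ and out of $\Omega$ on $\partial\Omega$, and normal derivatives are taken from within $\Om$.

For inclusions of finite positive conductivity the field $\nabla u$ stays bounded as $\eps\to0$, by the work of Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV}, and Li and Nirenberg \cite{LN}. For perfect conductors it need not. In the plane the rate $\eps^{-1/2}$ was established for disks by Ammari, Kang and Lim \cite{AKL} and Ammari, Kang, H.~Lee, J.~Lee and Lim \cite{AKLLL}, and for convex inclusions by Yun \cite{Y1,Y2}. Bao, Li and Yin \cite{BLY} then found the rate in every dimension:
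\[
\rho_n(\eps):=\begin{cases}
\eps^{-1/2}&\text{for }n=2,\\
(\eps|\ln\eps|)^{-1}&\text{for }n=3,\\
\eps^{-1}&\text{for }n\ge4 .
\end{cases}
\]
Later developments are surveyed in \cite{DY}. The purpose of this paper is to give a short proof of the theorems of Bao, Li and Yin, which we now state.

As in \cite{BLY}, the $C^{2,\alpha}$ norm of a boundary is the least $1/a$ such that, within distance $2a$ of any of its points, the boundary is the graph over the tangent plane of a function with $C^{2,\alpha}$ norm at most $1/a$ on the ball of radius $a$. Note that \eqref{domain} forces $r_0<1$.

\begin{thm}[\cite{BLY}]\label{upper}
Assume \eqref{domain} with $\eps\le r_0/2$, and let $u$ solve \eqref{problem}. Then
\[
\|\nabla u\|_{L^\infty(\Om)}\le C\rho_n(\eps)\,\|\varphi\|_{C^2(\partial\Omega)},
\]
where $C$ depends only on $n$, $r_0$ and the $C^{2,\alpha}$ norms of $\partial\Omega$, $\partial D_1$, $\partial D_2$.
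\end{thm}

The lower bound involves the harmonic functions $v_1,v_2,v_3\in C^1(\overline{\Om})$ with boundary values
\begin{equation}\label{vi}
(v_1,v_2,v_3)=\begin{cases}
(1,0,0)&\text{on }\partial D_1,\\
(0,1,0)&\text{on }\partial D_2,\\
(0,0,\varphi)&\text{on }\partial\Omega,
\end{cases}
\end{equation}
through the linear functional
\begin{equation}\label{Q}
Q_\eps[\varphi]:=\int_{\partial D_1}\dn{v_3}\int_{\partial\Omega}\dn{v_2}
-\int_{\partial D_2}\dn{v_3}\int_{\partial\Omega}\dn{v_1}.
\end{equation}

\begin{thm}[\cite{BLY}]\label{lower}
Under the same hypotheses,
\[
\|\nabla u\|_{L^\infty(\Om)}\ge\frac1C\,\rho_n(\eps)\,|Q_\eps[\varphi]|,
\]
where $C$ depends only on $n$, $\kappa_0$ and $r_0$.
\end{thm}

Both theorems come down to estimating $|C_1-C_2|$, a reduction that we keep from \cite{BLY}. There one writes $u=C_1v_1+C_2v_2+v_3$, estimates the gradients of the $v_i$, and solves a $2\times2$ system for $C_1$, $C_2$. Controlling the solution requires uniform lower bounds for the fluxes of $v_1$ and $v_2$ through $\partial\Omega$, which come from the Hopf lemma and a contradiction argument. Sherman and Weinkove \cite{SW} give a compact account of this method and extend it. A variant, found for instance in Chen, Li and Xu \cite{CLX}, uses only one equation of the system, together with gradient estimates for $v_1$ and for $C_2(v_1+v_2)+v_3$. For nonlinear equations, Gorb and Novikov \cite{GN}, Ciraolo and Sciammetta \cite{CS}, and Dong, Yang and Zhu \cite{DYZ} instead combine pointwise estimates in the gap with a study of the limit problem at $\eps=0$.

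Our proof of Theorem \ref{upper} involves no auxiliary boundary value problem. We test \eqref{problem} with $u$ itself, truncated at the levels $C_1$ and $C_2$. The energy of the truncation is at most \emph{linear} in $|C_1-C_2|$ by Green's formula, and at least \emph{quadratic} in $|C_1-C_2|$ because it has to cross the gap. Comparing the two gives the sharp bound. One explicit barrier then converts this into the gradient estimate. For Theorem \ref{lower} we read the determinant of the $2\times2$ system as a Gram determinant, so that only upper bounds for two energies are needed. The tools are Green's formula, the weak maximum principle, Dirichlet's principle and the Cauchy--Schwarz inequality. Neither proof uses the Hopf lemma, a compactness argument, or a pointwise estimate of any $v_i$.

Several ingredients are borrowed. Barriers on touching balls are classical \cite[Chapter 14]{GT} and were applied to this problem in \cite{GN,CS}. Estimating energy along segments across the gap is done in \cite{BLY}, and the resulting integral goes back to Keller \cite{K}. Identity \eqref{gram} below is the formula for $C_1-C_2$ in \cite{BLY}, written differently. Truncation is Stampacchia's classical device, and our use of it is a continuum form of the fact that no edge of a resistor network carries more than the total current (see \cite[Chapter 2]{LP}). We have not seen it used to obtain these rates.

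The variable coefficient results of \cite{BLY} follow in the same way. Let $A=(a^{ij})\in C^2(\overline{\Om})$ be symmetric, with $\lambda I\le A\le\Lambda I$ for some $0<\lambda\le\Lambda$, and let $Lw:=\operatorname{div}(A\nabla w)$.

\begin{thm}[\cite{BLY}]\label{general}
In \eqref{problem}, \eqref{vi} and \eqref{Q}, replace the Laplace equation by $Lw=0$ and $\partial w/\partial\nu$ by $A\nabla w\cdot\nu$. Then Theorems \ref{upper} and \ref{lower} remain true, with constants depending also on $\lambda$, $\Lambda$ and $\|A\|_{C^1(\overline{\Om})}$.
\end{thm}

Section 1 contains the proof of Theorems \ref{upper} and \ref{lower}, and Section 2 the two changes needed for Theorem \ref{general}.

\section{Proof of Theorems \ref{upper} and \ref{lower}}

Multiplying $\varphi$ by a nonzero constant, we may assume that
\[
\|\varphi\|_{C^2(\partial\Omega)}\le1\qquad\text{and}\qquad \delta:=C_1-C_2\ge0 .
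\]
Until Section 1.2, $C$ denotes constants with the dependence stated in Theorem \ref{upper}. The bounds on the boundaries have three standard consequences. The area of $\partial\Omega$ is at most $C$. The function $\varphi$ has an extension $\Phi$ with $\|\Phi\|_{C^2(\overline\Omega)}\le C$. Finally, for some $r\in[1/C,r_0/2]$, each point of $\partial D_i$ is touched by a ball of radius $r$ inside $D_i$, and each point of $\partial\Omega$ by a ball of radius $r$ outside $\Omega$.

Write $x=(x_1,x')$ and choose coordinates in which $(-\eps/2,0')\in\partial D_1$ and $(\eps/2,0')\in\partial D_2$. The $x_1$-axis is normal to the boundaries at these two closest points, and $0\in\Omega\subset B_{1/r_0}(0)$. The dimension enters through one integral: by polar coordinates, for fixed $R>0$ and $0<\eps\le1/2$,
\begin{equation}\label{integral}
\int_{|x'|<R}\frac{dx'}{\eps+|x'|^2}\ \asymp\ \frac1{\eps\rho_n(\eps)}
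=\begin{cases}
\eps^{-1/2}&\text{for }n=2,\\
|\ln\eps|&\text{for }n=3,\\
1&\text{for }n\ge4,
\end{cases}
\end{equation}
with constants depending only on $n$ and $R$.

By Green's formula and the third line of \eqref{problem}, every $\psi\in H^1(\Omega)$ that is constant on each $D_i$ satisfies
\begin{equation}\label{green}
\int_{\Om}\nabla u\cdot\nabla\psi=\int_{\partial\Omega}\psi\,\dn u .
\end{equation}
The functions $\psi=(\pm u-1)_+$ vanish on $\partial\Omega$, so \eqref{green} gives $\nabla\psi=0$ and hence $\psi=0$. Thus $|u|\le1$.

\begin{prop}\label{gradient}
We have $|\nabla u|\le C$ on $\partial\Omega$, and
\[
\frac\delta\eps\le\|\nabla u\|_{L^\infty(\Om)}\le C\Big(\frac\delta\eps+1\Big).
\]
\end{prop}

The three parts of $\partial\Om$ are handled by the same lemma.

\begin{lem}\label{barrier}
Let $\Gamma$ be one of $\partial\Omega$, $\partial D_1$, $\partial D_2$, and let $d_\Gamma:=\dist(\cdot,\Gamma)$. If $w\in C^2(\Om)\cap C^0(\overline{\Om})$ satisfies $|\Delta w|\le M$ in $\Om$ and $|w|\le Md_\Gamma$ on $\partial\Om$, then $|w|\le CMd_\Gamma$ in $\Om$.
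\end{lem}

\begin{proof}
Let $y\in\Gamma$, let $B_r(z)$ be the touching ball at $y$, and set
\[
h(x):=r^{-n}-|x-z|^{-n}.
\]
On $\overline{\Om}$ we have $r\le|x-z|\le C$. Therefore $-\Delta h=2n|x-z|^{-n-2}\ge1/C$, and $h$ is comparable to $|x-z|-r$. Since $\Gamma$ separates the ball from $\Om$,
\[
d_\Gamma(x)\le|x-z|-r\le|x-y|\qquad\text{for }x\in\overline{\Om}.
\]
For large $C$, then, $CMh\pm w$ is superharmonic in $\Om$ and nonnegative on $\partial\Om$. The maximum principle gives $|w(x)|\le CMh(x)\le C'M|x-y|$. Now minimize over $y\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
The lower bound is the mean value theorem on the segment joining the closest points. Since $|u|\le1$, Lemma \ref{barrier} applies with
\begin{equation}\label{choices}
\begin{aligned}
&\Gamma=\partial\Omega,&&w=u-\Phi,&&M=C,\\
&\Gamma=\partial D_i,&&w=u-C_i,&&M=\delta/\eps+2/r_0 .
\end{aligned}
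\end{equation}
In each case $|w|\le CMd_\Gamma$, so $|\nabla w|\le CM$ on $\Gamma$. This bounds $|\nabla u|$ by $C$ on $\partial\Omega$ and by $C(\delta/\eps+1)$ on all of $\partial\Om$. As $|\nabla u|^2$ is subharmonic, the latter bound holds in $\Om$.
\end{proof}

\subsection{Estimate of $|C_1-C_2|$ from above}

\begin{prop}\label{above}
We have $\delta\le C\eps\rho_n(\eps)$.
\end{prop}

\begin{proof}
Let
\[
T:=\min\{(u-C_2)_+,\,\delta\}.
\]
Then $0\le T\le\delta$, with $T=\delta$ on $\overline D_1$ and $T=0$ on $\overline D_2$, and $\nabla u\cdot\nabla T=|\nabla T|^2$ almost everywhere. By \eqref{green} and the bound for $\nabla u$ on $\partial\Omega$,
\begin{equation}\label{linear}
\int_\Omega|\nabla T|^2=\int_{\partial\Omega}T\,\dn u\le C\delta .
\end{equation}

For $|x'|<r$ put $\ell(x'):=\eps/2+|x'|^2/r$. The points $(-\ell,x')$ and $(\ell,x')$ belong to the closed touching balls at $(-\eps/2,0')$ and $(\eps/2,0')$, hence to $\overline D_1$ and $\overline D_2$. The segment between them lies in $\Omega$, because $\ell<r_0$. Along it $T$ drops by $\delta$, so
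\[
\delta^2\le2\ell\int_{-\ell}^{\ell}|\partial_{x_1}T|^2\,dx_1 .
\]
Divide by $2\ell$, integrate over $|x'|<r$, and use \eqref{integral} and \eqref{linear}:
\[
\frac{\delta^2}{\eps\rho_n(\eps)}\le C\int_\Omega|\nabla T|^2\le C\delta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Combine Propositions \ref{gradient} and \ref{above}, noting that $\rho_n(\eps)\ge1$.
\end{proof}

\subsection{Estimate of $|C_1-C_2|$ from below}

In this subsection $C$ depends only on $n$, $\kappa_0$ and $r_0$.

\begin{prop}\label{below}
We have $\eps\rho_n(\eps)\,|Q_\eps[\varphi]|\le C\delta$.
\end{prop}

\begin{proof}
Write $\langle f,g\rangle:=\int_{\Om}\nabla f\cdot\nabla g$ and $E(f):=\langle f,f\rangle$, and let $v:=v_1+v_2$. For $i=1,2$, Green's formula gives
\[
\int_{\partial D_i}\dn{v_3}=-\langle v_3,v_i\rangle,\qquad
\int_{\partial\Omega}\dn{v_i}=\langle v_i,1-v\rangle=-\langle v_i,v\rangle .
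\]
Hence $Q_\eps[\varphi]=\langle v_3,\zeta\rangle$, where
\[
\zeta:=\langle v_2,v\rangle v_1-\langle v_1,v\rangle v_2=E(v)\,v_1-\langle v_1,v\rangle\,v .
\]
Clearly $\langle v,\zeta\rangle=0$, and $\langle u,\zeta\rangle=0$ by \eqref{green}. Also $v_3=u-\delta v_1-C_2v$, since both sides are harmonic with the same boundary values. Therefore
\begin{equation}\label{gram}
Q_\eps[\varphi]=-\delta\,\big(E(v)E(v_1)-\langle v_1,v\rangle^2\big),
\end{equation}
and the Cauchy--Schwarz inequality yields $|Q_\eps[\varphi]|\le\delta E(v)E(v_1)$.

We bound both energies by Dirichlet's principle. The function $\eta:=\min\{1,\,d_{\partial\Omega}/r_0\}$ agrees with $v$ on $\partial\Om$, so $E(v)\le E(\eta)\le C$.

Next, the side of $\partial D_1$ facing $D_2$ is a graph $x_1=f(x')$ over the convex projection of $D_1$, and $D^2f\le-\kappa_0I$ by \eqref{domain}. Taylor's formula at $0'$ gives
\[
D_1\subset\{x_1\le-\sigma(x')\},\qquad \sigma(x'):=\tfrac12\big(\eps+\kappa_0|x'|^2\big),
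\]
while $D_2\subset\{x_1\ge\eps/2\}$ by convexity. So, with
\[
\theta:=\min\{1,\,(-x_1)_+/\sigma(x')\},
\]
the product $\eta\theta$ agrees with $v_1$ on $\partial\Om$. In $\Omega$ we have $|\nabla\theta|\le C/\sigma$ on the layer $\{-\sigma<x_1<0\}$, which has thickness $\sigma$, and $\nabla\theta=0$ almost everywhere else. By \eqref{integral},
\[
E(v_1)\le E(\eta\theta)\le C+C\int_{|x'|<1/r_0}\frac{dx'}{\sigma(x')}\le\frac C{\eps\rho_n(\eps)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Combine Proposition \ref{below} with the inequality $\|\nabla u\|_{L^\infty(\Om)}\ge\delta/\eps$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{upper} uses neither convexity nor the fact that there are only two inclusions. Suppose there are several, at mutual distances $\eps_{ij}$. Truncation at $C_i$ and $C_j$ gives $|C_i-C_j|\le C\eps_{ij}\rho_n(\eps_{ij})$ when $\eps_{ij}\le r_0/2$, and $|C_i-C_j|\le2$ in any case. Lemma \ref{barrier} applies on $\partial D_i$ with $M=\max_{j\ne i}|C_i-C_j|/\eps_{ij}+2/r_0$. So Theorem \ref{upper} holds with $\eps=\min\eps_{ij}$. This recovers, for $C^2$ data, the global upper bound of \cite{BLY2} without the determinant estimates used there.
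\end{rem}

\begin{rem}
Flatter contact is also treated in \cite{BLY}. Drop convexity, and suppose that over $\{|x'|<2r\}$ the gap is $\{f(x')<x_1<g(x')\}$, with $f,g$ uniformly Lipschitz and $g-f\asymp\eps+|x'|^{2m}$, the inclusions being uniformly separated elsewhere. With $d_i:=\dist(\cdot,D_i)$ we then have $d_1+d_2\ge(g-f)/C$ in the gap over $\{|x'|<r\}$, and $d_1+d_2\ge1/C$ in the rest of $\Om$. In Proposition \ref{above} use the segments from $f$ to $g$. In Proposition \ref{below} use $\theta=d_2/(d_1+d_2)$, for which $|\nabla\theta|\le1/(d_1+d_2)$. The integral \eqref{integral} becomes $\int_{|x'|<r}(\eps+|x'|^{2m})^{-1}dx'$. Both theorems follow, with constants depending also on these hypotheses, and with the rate $\eps^{-(n-1)/(2m)}$, $(\eps|\ln\eps|)^{-1}$ or $\eps^{-1}$ according as $n-1$ is less than, equal to, or greater than $2m$.
\end{rem}

\section{Proof of Theorem \ref{general}}

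Let $\langle f,g\rangle:=\int_{\Om}A\nabla f\cdot\nabla g$. This form is symmetric, and $\langle f,f\rangle$ is comparable to $\int_{\Om}|\nabla f|^2$. Green's formula and Dirichlet's principle hold for it with conormal derivatives. Hence the proofs of $|u|\le1$ and of Propositions \ref{above} and \ref{below} are unchanged, once Proposition \ref{gradient} is known. The proof of that proposition used the Laplacian in two places.

The first is the barrier. Take $h:=r^{-\mu}-|x-z|^{-\mu}$. With $e:=(x-z)/|x-z|$ and summation over repeated indices,
\[
-Lh=\mu|x-z|^{-\mu-2}\Big((\mu+2)\,Ae\cdot e-\operatorname{tr}A-(x-z)_i\,\partial_{x_j}a^{ij}\Big).
\]
This is at least $1/C$ in $\Om$ if $\mu$ is fixed large enough. So Lemma \ref{barrier} holds with $L$ in place of $\Delta$. It applies to the functions \eqref{choices}, because $|L\Phi|\le C$. In particular $|\nabla u|\le C$ on $\partial\Omega$.

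The second is the subharmonicity of $|\nabla u|^2$. We replace it by the standard interior estimate (\cite[Theorem 8.32]{GT}, rescaled): if $w\in C^2(\Om)$ and $B_d(x)\subset\Om$, then
\[
|\nabla w(x)|\le C\Big(d^{-1}\sup_{B_d(x)}|w|+d\sup_{B_d(x)}|Lw|\Big),
\]
with $C$ depending only on $n$, $r_0$, $\lambda$, $\Lambda$ and $\|A\|_{C^1(\overline{\Om})}$. Given $x\in\Om$, let $d:=\dist(x,\partial\Om)$, choose $\Gamma$ with $d_\Gamma(x)=d$, and take the corresponding $w$ and $M$ from \eqref{choices}. On $B_d(x)$ we have $|Lw|\le M$ and, by Lemma \ref{barrier}, $|w|\le CMd$. Thus $|\nabla w(x)|\le CM$, and so $|\nabla u(x)|\le C(\delta/\eps+1)$. This proves Proposition \ref{gradient} for $L$, and with it Theorem \ref{general}. \qed

\end{document}
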